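# Spectral constraints on the control of molecular dynamics: Zero-area fields from an arbitrary frequency band

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the zero-area constraint on a control field can be met exactly without losing any reachable target, and that the same holds for every linear time-invariant filter that transmits some signal. The field may be arbitrarily weak and confined to an arbitrarily narrow band containing no resonance. The result holds for a bounded dipole and a discrete spectrum with finitely degenerate transition frequencies. For an $N$-level system we determine the reachable set exactly. We also give optimal and local control algorithms whose fields have strictly zero area and which, for long enough durations, approach unit fidelity exponentially. The results are applied to molecular orientation, and their limits are discussed for photodissociation.

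## 1 Introduction

Optimal and local control are the two standard ways of designing laser pulses for molecular dynamics [1]. Their output is useful only if it can be delivered to the molecule. A propagating pulse has no dc component, so its time-integrated area must vanish [2]. Real sources and optics impose more, since they transmit only part of the spectrum.

Sugny, Vranckx, Ndong, Atabek and Desouter-Lecomte [3] added a penalty on the area to both methods. The area is then reduced but not cancelled, and the monotonicity of their iterative scheme is derived by neglecting the change of area between iterations. Reference [3] and its sequel [4] also report that the yield drops as the area is reduced. Shu, Ho and Rabitz [5] later built a gradient flow that preserves finitely many equality constraints, and its regularization and discretization were recently analyzed by Ahmad [6]. Spectral constraints [7] and transfer functions [8] have been included in other algorithms. These methods improve a given field. They do not tell whether the target can be reached under the constraint, and the convergence theorem of Ref. [9] for unconstrained monotonic schemes leads only to a critical point.

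Classical controllability theorems [10, 11] do not answer this question, because they leave the spectrum of the field free. The closest work known to us is that of Borneman and Cory [12], who argued from nonlinear response and optimized pulses that spins can be controlled beyond the bandwidth of a resonator. Bandwidth limits have also been explored numerically [13]. We know of no general theorem.

This paper provides one. For any nonzero filter, the filtered fields approximate the action of every zero-area field (Theorem 1). In finite dimension they reproduce it exactly (Theorem 2). An optimal and a local algorithm then reach the global optimum at an exponential rate, with no residual area (Theorems 3 and 4). The price is the duration of the pulse.

Section 2 contains the general result and Sec. 3 the algorithms. Molecular orientation is treated in Sec. 4 and photodissociation in Sec. 5. We conclude in Sec. 6.

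## 2 Formulation of quantum control with filtered fields

### 2.1 Model system

In atomic units, the Hamiltonian is $H(t)=H_0+E(t)H_1$. We make two assumptions.

- **(a)** $H_0$ is self-adjoint with compact resolvent. $H_1$ is self-adjoint and bounded, with norm $h$.
- **(b)** Each $\nu\neq0$ is the difference of only finitely many pairs of eigenvalues of $H_0$.

Both hold for every $N$-level system and for the rigid rotor. Degenerate levels are allowed.

Let $P(e)$ be the eigenprojector of $H_0$ at energy $e$, with $P(e)=0$ outside the spectrum. The component of frequency $\nu$ of an operator $X$ is
$$X_\nu=\sum_e P(e+\nu)XP(e).$$
We write $M_\nu=(H_1)_\nu$, so that $M_\nu^\dagger=M_{-\nu}$ and $M_0$ commutes with $H_0$. By (b), the operators with $X=X_\nu$ form a finite-dimensional space when $\nu\ne0$.

The propagator in the interaction picture solves
$$\dot U_E=E(t)V(t)U_E,\qquad V(t)=-ie^{iH_0t}H_1e^{-iH_0t},\qquad U_E(-\infty)=1,$$
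and we set $U[E]=U_E(+\infty)$. The Dyson series converges in norm for all $E\in L^1(\mathbb R)$. For real fields, Duhamel's formula gives
$$\|U_E(t)-U_{E'}(t)\|\le h\|E-E'\|_1. \tag{1}$$

The experimenter chooses a real signal $u$, and the molecule receives the convolution
$$E=f*u,$$
where $f\in L^1(\mathbb R)$ is a fixed, real, nonzero impulse response. If $\int f=0$, every such field has exactly zero area. If the Fourier transform $\hat f$ is supported in a band, so is $\hat E$.

### 2.2 Reachable dynamics

**Theorem 1.** *Assume (a) and (b), and fix $f\neq0$ and $\delta>0$. For every real $E\in L^1$, of area $A$, there are signals $u_k\in C_c^\infty(\mathbb R)$ with $|u_k|\le\delta$ such that*
$$U[f*u_k]\longrightarrow U[E]\,e^{iAM_0}\quad\text{strongly.}$$

No controllability is assumed. If the initial density operator is a function of $H_0$, it commutes with $M_0$ and the last factor has no effect. Starting from a thermal state or a nondegenerate eigenstate, filtered fields therefore give the same supremum as unrestricted fields for every bounded observable.

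The idea of the proof is that multiphoton amplitudes of high order connect any two levels with photons taken from the band. These amplitudes are meromorphic in the photon frequencies. They can thus be continued to the resonances, where their leading singularities are the commutators that govern controllability.

### 2.3 Generators of the reachable dynamics

Let $\mathcal G$ be the strong closure, in the unitary group, of $\{U[f*u]:u\in C_c^\infty,\ |u|\le\delta\}$. Delaying a field by $\tau$ conjugates its propagator by $e^{iH_0\tau}$. By Dirichlet's approximation theorem, there are $\tau_k\to\infty$ with $e^{iH_0\tau_k}\to1$ strongly. Truncating the tails of the fields and using (1), we get
$$U[E+E'(\cdot-\tau_k)]\to U[E']\,U[E]. \tag{2}$$
Hence $\mathcal G$ is a semigroup. Such recurrence arguments are standard in quantum control [14].

The set $\mathcal G$ is invariant under conjugation by the strong closure $\mathbb T$ of $\{e^{iH_0\tau}\}$. This is a compact metrizable abelian group. Denoting its Haar measure by $dg$, the integral of $gXg^{-1}$ against a character is one of the components $X_\nu$, and each component arises in this way. Define
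$$\mathfrak g=\{X\text{ bounded and skew-adjoint}:\ e^{tX}\in\mathcal G\text{ for all }t\ge0\}.$$

**Lemma 1.** *$\mathfrak g$ is a real Lie algebra, closed under bounded strong limits. If $X\in\mathfrak g_{\mathbb C}=\mathfrak g+i\mathfrak g$, then $X_\nu\in\mathfrak g_{\mathbb C}$.*

*Proof.* By Trotter's formula, $\mathfrak g$ is a convex cone. It is closed under bounded strong limits and invariant under $\mathbb T$. It therefore contains $\int k(g)\,gXg^{-1}dg$ for every $X\in\mathfrak g$ and every continuous $k\geq0$.

In particular $X_0\in\mathfrak g$. This operator is block diagonal with finite blocks, so it has a basis of eigenvectors. Thus $e^{tX_0}$ is recurrent, and $-X_0\in\mathfrak g$.

It follows that $Y=X-X_0$ lies in $\mathfrak g$ and has zero average. Using the weight $\max k-k$, we find $-\int k\,gYg^{-1}dg\in\mathfrak g$. Letting $k$ run through an approximate identity gives $-Y\in\mathfrak g$, and so $-X\in\mathfrak g$.

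Hence $\mathfrak g$ is a vector space, and the group commutator formula makes it a Lie algebra. Integration against characters gives the last claim. ∎

Since $f$ is real and nonzero, $\hat f$ has no zero on some set $\Omega\cup-\Omega$, where $\Omega$ is an open interval of positive frequencies. Let $\omega_c$ be its center and $\Delta$ its width. We call a Schwartz function a *band field* if its Fourier transform has compact support in $\Omega\cup-\Omega$.

Wiener's division lemma [15] states that if $E\in L^1$, $\hat E$ has compact support and $\hat f$ does not vanish on that support, then $E=f*v$ with $v\in L^1$. Every real band field is therefore an $L^1$ limit of fields $f*u$ with real $u\in C_c^\infty$.

**Lemma 2.** *For complex band fields $E_1,\dots,E_m$, the coefficient $\Theta$ of $\epsilon_1\cdots\epsilon_m$ in $\log U[\sum_i\epsilon_iE_i]$ belongs to $\mathfrak g_{\mathbb C}$.*

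*Proof.* Let $E=f*u$ with real $u\in C_c^\infty$. For small real $\epsilon$, $U[\epsilon E]$ lies in $\mathcal G$ and has the Magnus expansion $\log U[\epsilon E]=\sum_{m\geq 1}\epsilon^m\Theta_m(E)$. Suppose that $\Theta_1,\dots,\Theta_{m-1}\in\mathfrak g$. Then
$$U[\epsilon E]\exp\Big(-\sum_{k<m}\epsilon^k\Theta_k\Big)=1+\epsilon^m\Theta_m+O(\epsilon^{m+1})$$
lies in $\mathcal G$. Its power of order $\lfloor t/\epsilon^m\rfloor$ tends to $e^{t\Theta_m}$ as $\epsilon\downarrow0$, so $\Theta_m\in\mathfrak g$.

Each $\Theta_m$ is a continuous homogeneous polynomial on $L^1$. The conclusion extends to real band fields by continuity, and then to the stated coefficient by polarization and complex multilinearity. ∎

### 2.4 From multiphoton amplitudes to commutators

**Lemma 3.** *Let $\nu_1+\dots+\nu_m=\nu\ne0$, with $m\geq2$ and $m>\max(2\omega_c/\Delta,\ |\nu|/\omega_c)$. Then*
$$[[\cdots[M_{\nu_m},M_{\nu_{m-1}}],\dots],M_{\nu_1}]\in\mathfrak g_{\mathbb C}.$$

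*Proof.* Let $\mathfrak g_\nu=\{X\in\mathfrak g_{\mathbb C}:X=X_\nu\}$, a finite-dimensional space. Let $\Sigma$ be the finite set of eigenvalues $e$ such that $e+\nu$ is also an eigenvalue.

For $I\subset\{1,\dots,m\}$, write $\omega(I)=\sum_{i\in I}\omega_i$. For a permutation $\pi$, write $I_k=\{\pi(1),\dots,\pi(k)\}$. With $R(z)=(z-H_0)^{-1}$, define on the hyperplane $\Pi=\{\omega:\sum_i\omega_i=\nu\}$ the amplitude
$$\Gamma(\omega)=\sum_{e\in\Sigma}\sum_\pi P(e+\nu)H_1R(e+\omega(I_{m-1}))H_1\cdots R(e+\omega(I_1))H_1P(e).$$
Call $\omega\in\Pi$ *nonresonant* if $e+\omega(I)$ is outside the spectrum for all $e\in\Sigma$ and all nonempty proper subsets $I$. This excludes a locally finite union of hyperplanes of $\Pi$.

*Step 1: the band meets $\Pi$.* With $p$ frequencies in $\Omega$ and $m-p$ in $-\Omega$, the sum $\sum\omega_i$ fills an open interval of center $(2p-m)\omega_c$ and half-width $m\Delta/2>\omega_c$. These intervals cover $[-m\omega_c,m\omega_c]$, which contains $\nu$. The nonresonant points of $\Pi\cap(\Omega\cup-\Omega)^m$ thus form a nonempty open subset of $\Pi$.

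*Step 2: $\Gamma$ lies in $\mathfrak g_\nu$ at such a point $\omega^0$.* Take $E_i(t)=\int a_i(\omega)e^{-i\omega t}d\omega$, where $a_i\ge0$ is smooth, positive at $\omega_i^0$ and supported very close to it. For $e\in\Sigma$ and $k<m$, the time-ordered integral of $E_{\pi(1)}V,\dots,E_{\pi(k)}V$ up to time $t$, applied to $P(e)$, equals
$$e^{i(H_0-e)t}\int e^{-i\omega(I_k)t}\,R(e+\omega(I_k))H_1\cdots R(e+\omega(I_1))H_1P(e)\prod_{i\in I_k}a_i(\omega_i)\,d\omega_i. \tag{3}$$
Indeed, expression (3) satisfies the same recursive differential equation in $t$. It also decays rapidly as $t\to\pm\infty$, because the integrand is smooth and compactly supported.

Let $D_I$ be the coefficient of $\prod_{i\in I}\epsilon_i$ in $U[\sum\epsilon_iE_i]$. The decay at $+\infty$ shows that $D_IP(e)=0$ for every nonempty proper subset $I$. The series of the logarithm expresses $\Theta$ as $D_{\{1,\dots,m\}}$ plus products of such $D_I$. Hence $\Theta P(e)=D_{\{1,\dots,m\}}P(e)$. Performing the last time integral, we obtain
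$$\Theta_\nu=-2\pi i\int_\Pi\Gamma(\omega)\prod_{i=1}^m a_i(\omega_i)\,d\omega_1\cdots d\omega_{m-1}.$$
This operator lies in $\mathfrak g_\nu$ by Lemmas 1 and 2. Normalizing and shrinking the supports gives $\Gamma(\omega^0)\in\mathfrak g_\nu$.

*Step 3: continuation.* The function $\Gamma$ is holomorphic on the complexification of $\Pi$ minus a locally finite union of complex hyperplanes, which is a connected set. A linear form that annihilates $\mathfrak g_\nu$ annihilates $\Gamma$ on an open subset of $\Pi$, and hence everywhere. So $\Gamma(\omega)\in\mathfrak g_\nu$ at every nonresonant $\omega$, inside or outside the band.

*Step 4: the leading singularity.* Put $\omega_i=\nu_i+sx_i$, where $\sum x_i=0$ and $x(I)\ne0$ for nonempty proper $I$. For real $e'$ we have $R(e'+z)=P(e')/z+O(1)$ as $z\to0$. Therefore
$$\lim_{s\to0}s^{m-1}\Gamma=\sum_\pi\frac{M_{\nu_{\pi(m)}}\cdots M_{\nu_{\pi(1)}}}{x(I_1)\cdots x(I_{m-1})}\in\mathfrak g_\nu. \tag{4}$$
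Sums of this form are known in the theory of Lie idempotents [16]. We need only one limit of (4).

Choose $x_i=\eta^{m-i}$ for $i<m$, multiply (4) by $x_1\cdots x_{m-1}$, and let $\eta\downarrow0$. Consider a permutation with $\pi(p)=m$.

- For $k<p$, the ratio $x_{\pi(k)}/x(I_k)$ tends to $1$ if $\pi(k)=\max I_k$, and to $0$ otherwise.
- For $k\ge p$, we have $x(I_k)=-x(I_k^c)$. The ratio $x_{\pi(k+1)}/x(I_k)$ tends to $-1$ if $\pi(k+1)=\max I_k^c$, and to $0$ otherwise.

Only the permutations with $\pi(1)<\dots<\pi(p)>\dots>\pi(m)$ survive, each with the sign $(-1)^{m-p}$. Their sum is the expansion of the stated commutator. ∎

By a *monomial* we mean an iterated commutator of the $M_\mu$, possibly of length one. Its frequency is the sum of the indices. Lemma 3 and the Jacobi identity show that all sufficiently long monomials of a given frequency $\nu\ne0$ belong to $\mathfrak g_{\mathbb C}$. The restriction on the length can now be removed.

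**Lemma 4.** *Every monomial $Y$ of frequency $\nu\ne0$ belongs to $\mathfrak g_{\mathbb C}$.*

*Proof.* By (b), $Y$ and $Y^\dagger$ act within a finite sum of eigenspaces. There $Y$ is nilpotent, since it shifts the energy by $\nu$.

The complex Lie algebra $\mathfrak l$ generated by $Y$ and $Y^\dagger$ is closed under adjoints, and hence reductive [17]. That is, it is the orthogonal sum, for the trace product, of its center and the semisimple algebra $[\mathfrak l,\mathfrak l]$. If $Z$ is central, then $Z^\dagger$ commutes with $Y$, so $Z^\dagger Y$ is nilpotent and has zero trace. Thus $Y\in[\mathfrak l,\mathfrak l]$.

A semisimple algebra equals its derived algebra. So $Y$ is a finite combination of commutators of $Y$ and $Y^\dagger$ whose lengths exceed any given bound. Taking the component of frequency $\nu$ leaves only long monomials of that frequency, to which Lemma 3 applies. ∎

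*Proof of Theorem 1.* Let $a(t)=\int_t^\infty E$ and $\tilde U(t)=e^{-ia(t)M_0}U_E(t)e^{iAM_0}$. Then $\tilde U(-\infty)=1$, $\tilde U(+\infty)=U[E]e^{iAM_0}$, and
$$\dot{\tilde U}=E(t)C(t)\tilde U,\qquad C(t)=e^{-ia(t)M_0}\big(V(t)+iM_0\big)e^{ia(t)M_0}. \tag{5}$$
Average $V(t)+iM_0$ over $\mathbb T$ with an approximate identity made of nonnegative trigonometric polynomials. This expresses it as a bounded strong limit of finite skew-adjoint combinations of the $M_\nu$ with $\nu\ne0$.

By Lemma 4, $e^{-iaM_0}M_\nu e^{iaM_0}=\sum_k(-ia)^k\,\mathrm{ad}_{M_0}^kM_\nu/k!$ lies in $\mathfrak g_\nu$. Hence $C(t)\in\mathfrak g$.

The function $C$ is bounded and strongly continuous. Approximating it by step functions in (5) expresses $\tilde U(+\infty)$ as a strong limit of finite products of exponentials of elements of $\mathfrak g$. So $\tilde U(+\infty)\in\mathcal G$. ∎

## 3 Optimal and local control with exactly zero area

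In this section the system has $N$ levels, and the nonzero filter satisfies $\int f=0$. Let $L$ be the real Lie algebra generated by $iH_0$ and $iH_1$. Its derived algebra $\mathfrak k=[L,L]$ is semisimple and generates a compact connected group $K$ [17]. For a fully controllable system, $K=SU(N)$. We equip $\mathfrak k$ with the Hilbert–Schmidt product and assume that $q=\dim\mathfrak k>0$.

### 3.1 Exact reachability

**Theorem 2.** *The propagators of all zero-area fields form exactly the group $K$. For each $\delta>0$ there is a duration $t_f$ such that every element of $K$ equals $U[f*u]$ for some $u$ with $|u|\le\delta$, supported in a window of length $t_f$.*

We first show that $\mathcal G=K$. The $M_\nu$ lie in $L_{\mathbb C}$, being the eigencomponents of $H_1$ under $\mathrm{ad}_{H_0}$. For $\nu\ne0$ we have $M_\nu=[H_0,M_\nu]/\nu\in\mathfrak k_{\mathbb C}$. So $C(t)\in\mathfrak k$ in (5), and $U[E]\in K$ whenever $A=0$.

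Conversely, the monomials of nonzero frequency generate a Lie subalgebra of $\mathfrak g_{\mathbb C}$ which is an ideal of $L_{\mathbb C}$. The quotient is generated by the commuting elements $H_0$ and $M_0$, so this ideal contains $\mathfrak k$. Thus $\mathcal G=K$.

To remove the closure, let $\mathcal F=\{f*u:u\in C_c^\infty\}$. For zero-area fields $E$ and $\varphi$, define
$$T_E\varphi=U[E]^{-1}\frac{d}{ds}U[E+s\varphi]\Big|_{s=0}=\int\varphi(t)V_E(t)\,dt\in\mathfrak k,\qquad V_E=U_E^{-1}VU_E.$$
We call a signal $u\in C_c^\infty$ *regular* if $T_{f*u}\mathcal F=\mathfrak k$.

**Lemma 5.** *Regular signals exist. On any line through a regular signal, all points outside a discrete set are regular.*

*Proof.* For $E\in\mathcal F$, put $\mathfrak h(E)=T_E\mathcal F$. Choose $E_*$ such that $\mathfrak h=\mathfrak h(E_*)$ has maximal dimension. For the fields $E_k=E+E'(\cdot-\tau_k)$ of (2), dominated convergence gives
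$$T_{E_k}\varphi\to T_E\varphi,\qquad T_{E_k}\big(\varphi(\cdot-\tau_k)\big)\to U[E]^{-1}(T_{E'}\varphi)\,U[E]. \tag{6}$$

Take $E=E_*$. The rank is lower semicontinuous, so maximality forces $U[E_*]^{-1}\mathfrak h(E')U[E_*]\subset\mathfrak h$. The case $E'=E_*$ shows that $U[E_*]$ normalizes $\mathfrak h$. Hence $\mathfrak h(E')\subset\mathfrak h$ for all $E'$.

Now take $E'=E_*$ and any $E$. By (6), $U[E]$ normalizes $\mathfrak h$. These propagators are dense in $K$, so $\mathfrak h$ is an ideal of $\mathfrak k$.

Let $X\in\mathfrak k$ be orthogonal to $\mathfrak h$. Then $X$ commutes with $\mathfrak h$, so $U[sE]XU[sE]^{-1}$ is constant in $s$. By density $X$ commutes with $K$, and semisimplicity gives $X=0$. Thus $\mathfrak h=\mathfrak k$.

Along a line, regularity is ensured by the nonvanishing of a real-analytic determinant, which proves the second claim. ∎

In particular, regular signals are dense and can be arbitrarily small. Fix a regular $u_*$ and put $E_*=f*u_*$. Choose $v_1,\dots,v_q\in C_c^\infty$ such that, with $\varphi_l=f*v_l$, the matrices $X_l=T_{E_*}\varphi_l$ form an orthonormal basis of $\mathfrak k$.

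Divide a window $\mathcal W$ of length $t_f=n\tau$ into cells $\mathcal W_j=[j\tau-\tau/2,\ j\tau+\tau/2]$, $0\le j<n$. Consider the pulse train
$$\bar u=\sum_{j=0}^{n-1}u_*(\cdot-j\tau).$$
For $u\in L^2(\mathcal W)$, define $\Lambda_u:L^2(\mathcal W)\to\mathfrak k$ by $\Lambda_uv=T_{f*u}(f*v)$.

**Lemma 6.** *For every sufficiently large $\tau$ there are $\rho,\sigma>0$, independent of $n$, such that*
$$\|u-\bar u\|_2\le\rho\sqrt n\quad\Longrightarrow\quad\|\Lambda_u^*X\|_2\ge\sigma\sqrt n\,\|X\|\quad\text{for all }X\in\mathfrak k.$$

*Proof.* Let $\mathcal W_0$ contain the supports of $u_*$ and of the $v_l$. Let $r(\tau)$ be the largest of the $L^1$ norms of $E_*,\varphi_1,\dots,\varphi_q$ outside $\mathcal W_0$, so that $r(\tau)\to0$.

Put $E=f*u$ and $\eta_j=\|E-E_*(\cdot-j\tau)\|_{L^1(\mathcal W_j)}$. Since $\|u-\bar u\|_1\le n\rho\sqrt\tau$, we have
$$\sum_j\eta_j\le n\beta,\qquad\beta=\|f\|_1\rho\sqrt\tau+r(\tau).$$
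At least $n/2$ cells therefore satisfy $\eta_j\le2\beta$.

On such a cell, $V_E(t)=Q_j^{-1}V_{\tilde E}(t-j\tau)Q_j$. Here $\tilde E$ is $E(\cdot+j\tau)$ restricted to $\mathcal W_0$, and $Q_j=e^{-iH_0j\tau}U_E(j\tau-\tau/2)$ normalizes $\mathfrak k$. We have $\|\tilde E-E_*\|_1\le2\beta+r$, so (1) gives, in operator norm,
$$\big\|\Lambda_u\big(v_l(\cdot-j\tau)\big)-Q_j^{-1}X_lQ_j\big\|\le2h^2(2\beta+r)\|\varphi_l\|_1+2hr.$$
Choose $\tau$ large, and then $\rho$ small, so that this is at most $1/(2\sqrt{qN})$. The Hilbert–Schmidt error is then at most $1/(2\sqrt q)$. The $Q_j^{-1}X_lQ_j$ form an orthonormal basis, so
$$\tfrac14\|X\|^2\le\sum_l\big\langle X,\Lambda_u(v_l(\cdot-j\tau))\big\rangle^2\le\|\Lambda_u^*X\|^2_{L^2(\mathcal W_j)}\sum_l\|v_l\|_2^2 .$$
Summing over these cells proves the lemma with $\sigma^{-2}=8\sum_l\|v_l\|_2^2$. ∎

*Proof of Theorem 2.* We use the continuation method [18]. Take $|u_*|\le\delta/2$. Any element of $K$ can be written as $U[f*\bar u]e^X$ with $\|X\|\le D$, the diameter of $K$. Solve
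$$\frac{du}{ds}=\Lambda_u^*(\Lambda_u\Lambda_u^*)^{-1}X,\qquad u|_{s=0}=\bar u .$$
In the ball of Lemma 6 this vector field is locally Lipschitz, with norm at most $D/(\sigma\sqrt n)$. For $n>D/(\sigma\rho)$, the solution stays in the ball up to $s=1$. By construction $U[f*u(s)]=U[f*\bar u]e^{sX}$, so the target is reached.

Finally, $\|\Lambda_u^*Y\|_\infty\le\sqrt N h\|f\|_1\|Y\|$ and $\|(\Lambda_u\Lambda_u^*)^{-1}X\|\le D/(\sigma^2n)$. So $\|u(1)-\bar u\|_\infty=O(1/n)$, which is below $\delta/2$ for large $n$. ∎

### 3.2 The optimal control algorithm

Assume from now on that $K$ acts transitively on the unit sphere, as it does for $K=SU(N)$. We maximize the terminal objective used in Ref. [3],
$$\mathcal J(u)=\Re\langle\psi_f|U[f*u]|\psi_0\rangle,$$
where the states are written in the interaction picture. One iteration is as follows.

1. Form the field $E_k=f*u_k$.
2. With this field, propagate the state $\psi_k(t)$ forward from $\psi_0$, and the adjoint state $\chi_k(t)$ backward from $\psi_f$. Both are then expressed in the Schrödinger picture.
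3. For $s\in\mathcal W$, set
$$u_{k+1}(s)=u_k(s)+\frac1\lambda\int f(t-s)\,\Im\langle\chi_k(t)|H_1|\psi_k(t)\rangle\,dt. \tag{7}$$

The integral in (7) is the gradient $\nabla\mathcal J(u_k)$, as in transfer-function methods [8]. What is new is its global convergence. The argument of Polyak [19] is applied inside a large ball, as is done for overparametrized models [20].

Transitivity provides a constant $\kappa>0$ with the following property. For every unit vector $\psi$ and every tangent vector $w$ at $\psi$, there is $X\in\mathfrak k$ with $X\psi=w$ and $\|X\|\le\|w\|/\kappa$. For a unit vector $\chi$, take $w=\chi-J\psi$ with $J=\Re\langle\chi|\psi\rangle$. This gives
$$\max_{X\in\mathfrak k,\ \|X\|=1}\Re\langle\chi|X|\psi\rangle\ge\kappa\sqrt{1-J^2}. \tag{8}$$

**Theorem 3.** *Let $\lambda\ge\lambda_0=h^2\|f\|_1^2\,t_f$.*

*(i) For any duration and any initial guess, all the fields have zero area, and $\mathcal J(u_{k+1})-\mathcal J(u_k)\ge\frac\lambda2\|u_{k+1}-u_k\|_2^2$.*

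*(ii) Take $u_0=\bar u$ with $n\ge4/(\sigma\kappa\rho)$, and choose the global phase of $\psi_f$ so that $\mathcal J(u_0)\ge0$. Then*
$$1-\mathcal J(u_k)\le\exp\Big(-\frac{\sigma^2\kappa^2n}{2\lambda}\,k\Big),$$
*and $u_k$ converges in $L^2$ to a signal that reaches the target exactly. For $\lambda=\lambda_0$ the rate is independent of $n$.*

*Proof.* The second derivative of $U[E]$ in a direction $\varphi$ has norm at most $h^2\|\varphi\|_1^2$. The Hessian of $\mathcal J$ on $L^2(\mathcal W)$ is thus bounded by $\lambda_0$. With $e_k=1-\mathcal J(u_k)$, Taylor's formula gives
$$e_k-e_{k+1}\ge\frac{\|\nabla\mathcal J(u_k)\|_2^2}{2\lambda}, \tag{9}$$
which proves (i).

For (ii), note that $0\le e_k\le1$. We have $\nabla\mathcal J(u)=\Lambda_u^*G$, where $G\in\mathfrak k$ is defined by $\langle G,X\rangle=\Re\langle\psi_f|U[f*u]X|\psi_0\rangle$. As long as $u_k$ is in the ball of Lemma 6, Eq. (8) yields
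$$\|\nabla\mathcal J(u_k)\|_2\ge\sigma\kappa\sqrt{ne_k}. \tag{10}$$
If $e_k=0$, the iteration has stopped. Otherwise, (9) and (10) give
$$\|u_{k+1}-u_k\|_2\le\frac{2(e_k-e_{k+1})}{\|\nabla\mathcal J(u_k)\|_2}\le\frac{4\,(\sqrt{e_k}-\sqrt{e_{k+1}})}{\sigma\kappa\sqrt n}.$$
The total length of the path is at most $4/(\sigma\kappa\sqrt n)\le\rho\sqrt n$. By induction the iterates never leave the ball, and they form a Cauchy sequence. Inserting (10) into (9) gives the rate. ∎

### 3.3 Local control

Suppose also that $f$ has compact support, as for a single-cycle pulse. Take $\tau$ large enough for $E_*$ and the $\varphi_l$ to be supported in $\mathcal W_0$. Following the return method and its use for quantum gates [21], we apply feedback around a periodic reference field.

Let $W(c)$ be the Schrödinger propagator across one cell for the field $E_*+\sum_lc_l\varphi_l$. The matrices
$$Y_l=W(0)^{-1}\partial_{c_l}W(0)=e^{iH_0\tau/2}X_le^{-iH_0\tau/2}$$
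form an orthonormal basis of $\mathfrak k$. Here $\psi_0$ and $\psi_f$ denote the Schrödinger states at the two ends of the window. Put $\chi_j=W(0)^{j-n}\psi_f$. The field is built in one forward pass, by
$$c^{(j)}_l=\varepsilon\,\Re\langle\chi_j|Y_l|\psi_j\rangle,\qquad\psi_{j+1}=W(c^{(j)})\psi_j.$$
The Lyapunov function is $\mathcal J^{\rm lc}_j=\Re\langle\chi_j|\psi_j\rangle$.

**Theorem 4.** *Let $0<\varepsilon\le(h^2\sum_l\|\varphi_l\|_1^2)^{-1}$, and choose the phase of $\psi_f$ so that $\mathcal J^{\rm lc}_0\ge0$. The field has zero area in each cell, $\mathcal J^{\rm lc}_j$ is nondecreasing, and*
$$1-\Re\langle\psi_f|\psi_n\rangle\le e^{-\varepsilon\kappa^2n/2}.$$

*Proof.* The fields $E_*$ and $\varphi_l$ have zero area. Moreover $\mathcal J^{\rm lc}_{j+1}=\Re\langle\chi_j|W(0)^{-1}W(c^{(j)})|\psi_j\rangle$. Write $c^{(j)}=\varepsilon g$. Taylor's formula, the Cauchy–Schwarz inequality and (8) give
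$$\mathcal J^{\rm lc}_{j+1}-\mathcal J^{\rm lc}_j\ \ge\ \varepsilon|g|^2-\tfrac12\varepsilon^2h^2|g|^2\sum_l\|\varphi_l\|_1^2\ \ge\ \tfrac\varepsilon2|g|^2\ \ge\ \tfrac{\varepsilon\kappa^2}2\big(1-(\mathcal J^{\rm lc}_j)^2\big).$$
Since $\mathcal J_j^{\rm lc}\ge0$, the right-hand side is at least $\frac{\varepsilon\kappa^2}{2}(1-\mathcal J^{\rm lc}_j)$. Iterating proves the bound. ∎

## 4 Molecular orientation with filtered fields

### 4.1 Model system

For a linear polar molecule such as CO, $H_0=BJ^2$ and $H_1=-d\cos\theta$ on $L^2(S^2)$. The energy differences are $B(j-j')(j+j'+1)$. A nonzero integer has finitely many factorizations, so (b) holds. Parity gives $M_0=0$.

### 4.2 Orientation dynamics

By Theorem 1, the propagator of any field is a strong limit of propagators of weak filtered fields, with no truncation of the basis. At every temperature, the supremum of $\langle\cos\theta\rangle$ is therefore unchanged by the zero-area constraint, or by confinement to any band. The band need not contain a rotational line.

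In the subspace $m=0$, which is the relevant one at zero temperature,
$$M_{2B(j+1)}=-\frac{d\,(j+1)}{\sqrt{(2j+1)(2j+3)}}\,|j+1,0\rangle\langle j,0| .$$
For $j<j_{\max}$, the skew-adjoint combinations of these operators and their adjoints generate $\mathfrak{su}(j_{\max}+1)$. Every state with $m=0$ can thus be approached from $|0,0\rangle$, and the supremum of $\langle\cos\theta\rangle$ is $1$.

In the truncated model of Ref. [3], with $j_{\max}=15$, we have $K=SU(16)$, and Theorems 2–4 apply. That work obtained a fidelity above 99% with a small residual area, in one rotational period. For a long enough duration, algorithm (7) converges to fidelity $1$ with area exactly $0$.

## 5 Photodissociation

Theorem 1 does not extend to every system with a continuum. Take $H_0=-i\partial_x$ and $H_1=\cos x$ on $L^2(\mathbb R)$. Then
$$U[E]=\exp\Big(-i\int E(t)\cos(x+t)\,dt\Big).$$
A filter that blocks the frequency $1$ produces only the identity, while other zero-area fields act nontrivially. We therefore make no claim about arbitrary bands for HeH$^+$.

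For the area alone, the familiar device of a long weak tail [2] is enough. Let $H_1$ be bounded, and let $\psi_0$ belong to an isolated simple eigenvalue. Precede a pulse of area $A$ by the constant field $-A/\tau$, applied during a time $\tau$. By regular perturbation theory, $H_0-(A/\tau)H_1$ has an eigenvector within $O(1/\tau)$ of $\psi_0$. The main pulse thus starts from $\psi_0$, up to a phase and an error $O(1/\tau)$. The total area is zero and each yield changes by $O(1/\tau)$. In such models, the loss of yield caused by the zero-area constraint disappears when more time is allowed.

## 6 Conclusion

Under assumptions (a) and (b), every nonzero linear time-invariant filter allows one to approximate all that zero-area fields can do. For $N$ levels, the reachable set is exactly the derived group $K$. For controllable systems, the area penalty can be replaced by algorithms that satisfy the constraint identically and approach the global optimum exponentially.

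These statements concern long durations, and we give no explicit bound on the time required. It may be very large for a narrow off-resonant band, since Lemma 3 uses processes of order greater than $2\omega_c/\Delta$. At a prescribed short duration, we prove only the exact constraint and monotonicity. Estimating the minimal time as a function of the band remains open.
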